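\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumptions}{The Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Orb}{\mathfrak{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Prime orbits in shrinking intervals: a short proof]{A Short Proof of the Local Limit Theorem for Prime Orbits of Expanding Thurston Maps}
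\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37C35; Secondary: 37C30, 37D35, 57M12}
\keywords{expanding Thurston map, prime orbits, local limit theorem, Ruelle operator, Dolgopyat estimate.}

\begin{abstract}
We give a short proof of the theorem of Li and Shi that counts the primitive periodic orbits of an expanding Thurston map with Birkhoff sums in shrinking intervals. The argument rests on one $L^2$ contraction inequality on a subshift of finite type. We derive this inequality directly from strong non-integrability, and it covers all frequencies away from zero at once. The only dynamical results we quote are basic properties of tiles and the classical thermodynamic formalism. The proof also allows the intervals to shrink at a small exponential rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A prime orbit theorem describes the growth of the number of periodic orbits when they are ordered by a weighted length. For expanding Thurston maps, a class that includes the postcritically-finite rational maps with no periodic critical point, such theorems are due to Li and Zheng \cite{LZa,LZb}. A finer problem is to fix the period and to count only the orbits whose weighted length falls in a very short interval. Li and Shi \cite{LS} solved this problem for intervals that shrink sub-exponentially. The purpose of this paper is to give a simpler proof of their theorem.

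Results of this kind were first obtained for hyperbolic systems. Petkov and Stoyanov \cite{PS} treated exponentially shrinking intervals for subshifts and flows whose Ruelle operators satisfy strong spectral bounds, and Sharp and Stylianou \cite{SS} treated hyperbolic rational maps. In these works, as in \cite{LS}, the decisive input is an operator norm estimate of Dolgopyat type that is established elsewhere. We show that a weaker, integrated estimate is enough, and we prove it in full.

\subsection{Main results}

For a map $F\colon S^2\to S^2$, let $\Orb_n(F)$ be the set of its periodic orbits of least period $n$. Given a function $\Phi\colon S^2\to\R$, a number $\alpha$, and an interval $I$, put $\Phi(\tau)\coloneqq\sum_{x\in\tau}\Phi(x)$ and
\[
\pi_{F,\Phi}(n;\alpha,I)\coloneqq\card\{\tau\in\Orb_n(F):\Phi(\tau)-n\alpha\in I\}.
\]
We write $P$ for topological pressure and $|I|$ for the length of $I$. The remaining terms are explained in Section~\ref{sec:prelim}.

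\begin{theorem}\label{thm:main}
Consider an expanding Thurston map $f$ with a visual metric $d$, an exponent $\beta\in(0,1]$, and a real function $\phi\in C^{0,\beta}(S^2,d)$ that is eventually positive and satisfies the $\beta$-strong non-integrability condition. The equation $P(f,-s\phi)=0$ has exactly one real solution $s_0$, and $s_0>0$. Moreover, there is an integer $N_f$, determined by $f$ alone, such that the following is true for every $N\ge N_f$.

Put $F\coloneqq f^N$ and $\Phi\coloneqq\sum_{j=0}^{N-1}\phi\circ f^j$, and define $\alpha$ and $\sigma\ge0$ by
\[
\alpha\coloneqq\frac{\mathrm d}{\mathrm ds}P(F,s\Phi)\Big|_{s=-s_0},\qquad
\sigma^2\coloneqq\frac{\mathrm d^2}{\mathrm ds^2}P(F,s\Phi)\Big|_{s=-s_0}.
\]
Then $\sigma>0$, and there is $\delta>0$ such that
\begin{equation}\label{eq:main}
\pi_{F,\Phi}(n;\alpha,I_n)\sim\frac{\int_{I_n}e^{s_0t}\dd t}{\sqrt{2\pi}\,\sigma}\,\frac{e^{s_0\alpha n}}{n^{3/2}}\qquad\text{as }n\to+\infty
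\end{equation}
whenever the intervals $I_n$ lie in a fixed compact set and $|I_n|\ge e^{-\delta n}$ for all large $n$.
\end{theorem}

The last condition holds if $|I_n|^{-1}$ grows sub-exponentially, that is, if $\limsup\frac1n\log|I_n|^{-1}=0$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{LS}.

\subsection{Strategy and organization}

As in \cite{PS,SS,LS}, Fourier inversion reduces the count to estimates for a partition function at the points $-s_0+\ii t$. We work on the subshift that codes the tiles, and we simplify the proof in four places.

\emph{Cancellation.} For large $|t|$, Li and Shi quote the bounds of \cite{LZb} for split Ruelle operators. For intermediate $|t|$ they use a non-lattice criterion from \cite{LZa} and the complex Ruelle--Perron--Frobenius theorem. Proposition~\ref{prop:decay} replaces all of these. The principle of $L^2$ cancellation behind it is Dolgopyat's \cite{Do98}; he treated strongly non-integrable functions on subshifts in \cite{Do00}. From Dyatlov and Jin \cite{DJ} we take the idea of using local norms and strict convexity in place of Dolgopyat operators. On cylinders this leads to a short argument that does not need $|t|$ to be large.

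\emph{Periodic points of the shift.} Ruelle \cite{Ru} compared partition functions with transfer operators acting on indicators of cylinders. We use cylinders of a single length and average over each of them. This removes the telescoping argument of Ruelle's lemma, and the integrated estimate never has to be upgraded to a bound in the H\"older norm.

\emph{The invariant curve.} A tile that meets the invariant curve has a code that omits a fixed word, so these tiles carry exponentially small weight. This observation, familiar from Markov partitions, replaces the two edge subshifts, the local degree identity, and the separate treatment of periodic critical points used in \cite{LS}.

\emph{Smoothing.} Following the method of Stone \cite{St} and Breiman \cite[Chapter~10]{Br}, we test against functions whose Fourier transforms have compact support. There is then no Fourier tail to estimate.

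\smallskip

Section~\ref{sec:prelim} states the results that we quote, and Section~\ref{sec:assumptions} fixes the setting. The estimates are proved in Section~\ref{sec:estimates}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The Birkhoff sum of length $n$ of a function $\psi$ under a map $G$ is $S_n^G\psi$; we drop the superscript when $G$ is the shift. The relation $A\asymp A'$ means that $A/A'$ lies between two positive constants.

Let $(\Sigma,T)$ be a one-sided subshift of finite type. All words and concatenations are understood to be admissible. A word $w$ has length $|w|$ and defines a $|w|$-cylinder $[w]$. The $m$-cylinder containing $x$ is $[x]_m$. For $\theta\in(0,1)$, let $d_\theta(x,y)\coloneqq\theta^{\min\{j\ge0\,:\,x_j\ne y_j\}}$ for $x \ne y$. Let $\FF$ be the space of complex $d_\theta$-Lipschitz functions, with the norm $\|u\|\coloneqq\|u\|_\infty+\Lip(u)$.

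\subsection{Thermodynamic formalism}

We use the variational principle and the fact that pressure does not increase on passing to a factor \cite[Chapter~9]{Wa}. We also use the Ruelle--Perron--Frobenius theorem for real potentials, together with the perturbation theory of its simple leading eigenvalue, in the following form \cite[Chapters~2--4]{PP}.

\begin{theorem}\label{thm:RPF}
Let $(\Sigma,T)$ be topologically mixing, and let $\psi,\varphi\in\FF$ be real.
\begin{enumerate}
\item[(i)] The equilibrium state $\mu$ of $\psi$ is ergodic, and $\mu([x]_n)\asymp e^{S_n\psi(x)-nP(T,\psi)}$.
\item[(ii)] The function $Q(s)\coloneqq P(T,\psi+s\varphi)$ is real-analytic and convex. If $Q''(0)=0$, then $\varphi=c+h\circ T-h$ for a constant $c$ and a continuous real function $h$.
\item[(iii)] Suppose that $P(T,\psi)=0$. There is a real $g\in\FF$, cohomologous to $\psi$, such that the operators
\[
\LL_tu(x)\coloneqq\sum_{Ty=x}e^{g(y)+\ii t\varphi(y)}u(y),\qquad t\in\R,
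\]
satisfy $\LL_01=1$ and $\int\LL_0u\dd\mu=\int u\dd\mu$. For some $\rho\in(0,1)$, and uniformly for $t$ near $0$,
\[
\|\LL_t^nu-\lambda(t)^n\nu_t(u)h_t\|=O(\rho^n\|u\|).
\]
Here $\lambda(t)=e^{Q(\ii t)}$, the elements $h_t\in\FF$ and $\nu_t\in\FF^*$ have bounded norms, $\nu_t(h_t)=1$, and $\nu_t\circ\LL_t=\lambda(t)\nu_t$.
\end{enumerate}
\end{theorem}

\subsection{Thurston maps}

A \emph{Thurston map} is a branched covering $f\colon S^2\to S^2$ of degree at least $2$ whose postcritical set $\post f$ is finite. Let $\CC\supseteq\post f$ be a Jordan curve. The \emph{$n$-tiles} for $(f,\CC)$ are the closures of the components of $S^2\smallsetminus f^{-n}(\CC)$. They form a finite cover of $S^2$, and a point outside $f^{-n}(\CC)$ lies in only one of them. The map $f^k$ sends each $(n+k)$-tile homeomorphically onto an $n$-tile \cite[Proposition~5.16]{BM}. One calls $f$ \emph{expanding} if the largest diameter of an $n$-tile tends to $0$. Such a map has \emph{visual metrics}, each with an \emph{expansion factor} $\Lambda>1$ \cite[Chapter~8]{BM}.

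\begin{lemma}[Bonk \& Meyer \cite{BM}; Li \cite{Li}]\label{lem:tiles}
Let $d$ be a visual metric with expansion factor $\Lambda$ for an expanding Thurston map $f$.
\begin{enumerate}
\item[(i)] There is $N_f$ such that for each $N\ge N_f$ some Jordan curve $\CC\supseteq\post f$ satisfies $f^N(\CC)\subseteq\CC$.
\item[(ii)] For any fixed Jordan curve $\CC\supseteq\post f$, each $n$-tile has diameter $\asymp\Lambda^{-n}$ and contains a ball of radius $\asymp\Lambda^{-n}$.
\item[(iii)] For a fixed curve as in \textup{(i)}, we have $d(f^n(x),f^n(y))\asymp\Lambda^nd(x,y)$ for distinct points $x,y$ of the same $n$-tile.
\end{enumerate}
\end{lemma}

These are \cite[Theorem~15.1]{BM}, \cite[Proposition~8.4 and Lemma~8.11]{BM}, and \cite[Lemma~3.13]{Li}, respectively.

A function $\phi$ is \emph{eventually positive} if $S_n^f\phi>0$ on $S^2$ for all large $n$. Of the \emph{$\beta$-strong non-integrability condition} \cite[Subsection~7.1]{LZb}, we need only the following part.

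\begin{enumerate}
\item[(SNI)] There are a Jordan curve $\CC'\supseteq\post f$, integers $m_0,n_0\ge1$, a number $\varepsilon_0>0$, and an $m_0$-tile $Y$ for $(f,\CC')$ with this property. Every tile $X\subseteq Y$ for $(f,\CC')$ of level at least $m_0$ contains points $x_1,x_2$ with $d(x_1,x_2)\ge\varepsilon_0\diam X$ such that, for each $n\ge n_0$, two continuous branches $\varsigma_1,\varsigma_2\colon Y\to S^2$ of $f^{-n}$ satisfy
\[
\bigl|S_n^f\phi(\varsigma_1x_1)-S_n^f\phi(\varsigma_2x_1)-S_n^f\phi(\varsigma_1x_2)+S_n^f\phi(\varsigma_2x_2)\bigr|\ge\varepsilon_0\,d(x_1,x_2)^\beta.
\]
\end{enumerate}
The full condition asks for such a tile $Y$ over each of the two $0$-tiles, and it also keeps $x_1$ and $x_2$ away from the boundary of $X$.

\subsection{Symbolic dynamics}\label{sub:coding}

Let $F=f^N$ and $\CC$ be as in Lemma~\ref{lem:tiles}~(i). We recall the standard coding by tiles; see \cite[Proposition~3.31]{LZa}. The symbols are the $1$-tiles for $(F,\CC)$, and $X'$ may follow $X$ when $X'\subseteq F(X)$. The resulting subshift $(\Sigma,T)$ is topologically mixing. The map
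\[
w\longmapsto X_w\coloneqq\bigcap_{j=0}^{n-1}F^{-j}(w_j)
\]
is a bijection from the words of length $n$ onto the $n$-tiles for $(F,\CC)$, which are the $Nn$-tiles for $(f,\CC)$. Intersecting nested tiles gives a continuous surjection $\Pi\colon\Sigma\to S^2$ with $\Pi\circ T=F\circ\Pi$ and $\Pi([w])=X_w$. A point whose $F$-orbit avoids $\CC$ lies in just one tile of each level, and so it has exactly one preimage under $\Pi$.

\section{The Assumptions}\label{sec:assumptions}

The following data are fixed for the rest of the paper.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item $f$, $d$, $\beta$, $\phi$ are as in Theorem~\ref{thm:main}, and $\Lambda$ is the expansion factor of $d$.
\item $N\ge N_f$ and $\CC$ are as in Lemma~\ref{lem:tiles}~(i), $F\coloneqq f^N$, and $\Phi\coloneqq S_N^f\phi$.
\item $\Sigma$, $T$, $\Pi$ are as in Subsection~\ref{sub:coding}, $\theta\coloneqq\Lambda^{-N\beta}$, and $\varphi\coloneqq\Phi\circ\Pi$.
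\item $\CC'$, $m_0$, $n_0$, $\varepsilon_0$, $Y$ are as in (SNI), and $v$ is a word with $X_v\subseteq Y\smallsetminus\CC$.
\end{enumerate}
\end{assumptions}

The word $v$ exists because $Y\smallsetminus\CC$ has an interior point and tiles shrink. Implied constants may depend on these data. They never depend on the time $n$, the frequency $t$, or the words, points, and functions under consideration. The letter $\rho$ denotes a constant in $(0,1)$ that may be increased from one statement to the next.

If $|w|=m\ge1$ and $0\le j<N$, then $f^j(X_w)$ is an $(Nm-j)$-tile for $(f,\CC)$. By Lemma~\ref{lem:tiles}~(ii), $\Phi$ varies by $O(\theta^m)$ on $X_w$. Hence $\varphi\in\FF$. Eventual positivity and compactness give $c_1>0$ such that
\begin{equation}\label{eq:positive}
S_n\varphi\ge c_1n-O(1).
\end{equation}

We next recall why
\begin{equation}\label{eq:pressure}
NP(f,s\phi)=P(F,s\Phi)=P(T,s\varphi)\qquad\text{for }s\in\R;
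\end{equation}
compare \cite{LZa,LS}. The first equality is the rule for iterates, and $P(F,s\Phi)\le P(T,s\varphi)$ because $F$ is a factor of $T$. The equilibrium state of $s\varphi$ is ergodic and gives $[v]$ positive mass, so almost every $x$ contains $v$ infinitely often. Since $F(\CC)\subseteq\CC$, the orbit of $\Pi(x)$ then avoids $\CC$. Thus $\Pi$ is injective on a set of full measure and preserves the entropy of this state. The variational principle gives the reverse inequality.

By \eqref{eq:positive} and the variational principle, the continuous function $s\mapsto P(T,-s\varphi)$ decreases with slope at most $-c_1$. Its value at $0$ is $h_{\mathrm{top}}(T)>0$. This proves the assertions about $s_0$ in Theorem~\ref{thm:main}.

From now on $\mu$, $g$, $\LL_t$, $\lambda(t)$, $h_t$, $\nu_t$ are the objects of Theorem~\ref{thm:RPF} for $\psi=-s_0\varphi$. By \eqref{eq:pressure}, $Q(0)=0$, $Q'(0)=\alpha$, and $Q''(0)=\sigma^2$. The Gibbs property reads
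\begin{equation}\label{eq:gibbs}
\mu([x]_n)\asymp e^{-s_0S_n\varphi(x)}.
\end{equation}

\section{Ruelle operator and partition function estimates}\label{sec:estimates}

We prove the cancellation estimate in Subsection~\ref{sub:operator} and apply it to periodic orbits in Subsection~\ref{sub:partition}.

\subsection{Decay estimates of the Ruelle operator}\label{sub:operator}

For a word $a$ of length $n$ that can precede $x$, write
\[
p_a(x)\coloneqq e^{S_ng(ax)},\qquad q_a(x)\coloneqq p_a(x)e^{\ii tS_n\varphi(ax)}.
\]
Then $\LL_t^nu(x)=\sum_aq_a(x)u(ax)$ and $\sum_ap_a(x)=1$. Since $g,\varphi\in\FF$, summing a geometric series gives a constant $B\ge1$ such that, whenever $x,y,z$ have the same first symbol,
\begin{equation}\label{eq:distortion}
\begin{gathered}
|S_n\varphi(ax)-S_n\varphi(ay)|\le B\,d_\theta(x,y),\qquad p_a(y)\le Bp_a(z),\\
|q_a(x)-q_a(y)|\le B(1+|t|)\,p_a(z)\,d_\theta(x,y).
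\end{gathered}
\end{equation}
For such $x,y,z$ it follows that
\begin{equation}\label{eq:LY}
|\LL_t^nu(x)-\LL_t^nu(y)|\le B\sum_{|a|=n}p_a(z)\Bigl((1+|t|)\,|u(ax)|\,d_\theta(x,y)+|u(ax)-u(ay)|\Bigr).
\end{equation}

We first carry (SNI) over to every cylinder.

\begin{lemma}\label{lem:SNI}
There are $c_0\in(0,1]$ and $r_0\ge1$ with the following property. For every $r\ge r_0$ and every word $w$ of length $m\ge1$, there are points $x^*,y^*\in[w]$ and words $a,b$ of length $r$ that can precede $w$ such that
\[
|\Delta(x^*)-\Delta(y^*)|\ge c_0\theta^m,\qquad\text{where }\Delta(x)\coloneqq S_r\varphi(ax)-S_r\varphi(bx).
\]
\end{lemma}

\begin{proof}
By mixing, there is $l$ such that every $w$ can be preceded by a word $v'$ of length $l$ that begins with $v$. Then $X_{v'w}\subseteq Y$. By Lemma~\ref{lem:tiles}~(ii), applied to both curves, $X_{v'w}$ contains an $(Nm+j)$-tile $X$ for $(f,\CC')$, where $j\ge m_0$ is a constant. The points $x_1,x_2\in X$ given by (SNI) therefore satisfy $\varepsilon_0d(x_1,x_2)^\beta\ge c_0\theta^m$ for a constant $c_0\in(0,1]$. Write $x_1=\Pi(v'x^*)$ and $x_2=\Pi(v'y^*)$ with $x^*,y^*\in[w]$.

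Let $r\ge r_0\coloneqq l+n_0$ and $k\coloneqq r-l$. Take the branches $\varsigma_1,\varsigma_2$ of $F^{-k}$ that (SNI) provides for $n=Nk$. The tile $X_{v'w}$ is the closure of a connected set that avoids $F^{-(m+l)}(\CC)$, and the image of this set under $\varsigma_i$ avoids $F^{-(m+r)}(\CC)$. Hence $\varsigma_i(X_{v'w})$ lies in one $(m+r)$-tile for $(F,\CC)$. That tile is mapped onto $X_{v'w}$ by $F^k$, so it equals $X_{a_iv'w}$ for a word $a_i$ of length $k$. As $F^k$ is injective on it,
\[
\varsigma_i(\Pi(v'x))=\Pi(a_iv'x)\qquad\text{for }x\in[w].
\]
Put $a\coloneqq a_1v'$ and $b\coloneqq a_2v'$. The last $l$ terms of the two sums in $\Delta$ cancel, so
\[
\Delta(x)=S_n^f\phi\bigl(\varsigma_1\Pi(v'x)\bigr)-S_n^f\phi\bigl(\varsigma_2\Pi(v'x)\bigr).
\]
The claim is now the inequality in (SNI).
\end{proof}

\begin{proposition}\label{prop:decay}
For each $t_0>0$ there are $C>0$ and $\rho\in(0,1)$ such that
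\[
\int|\LL_t^nu|\dd\mu\le C\rho^n\|u\|\qquad\text{for all }|t|\ge t_0,\ n\ge0,\text{ and }u\in\FF.
\]
\end{proposition}

\begin{proof}
Choose $r\ge r_0$ so large that
\[
\varepsilon\coloneqq\theta^r<\frac{\gamma}{12},\qquad\text{where }\gamma\coloneqq\frac{c_0\theta t_0}{32B(1+t_0)}.
\]
In particular, $8B\varepsilon\le c_0\le1$. Put $p\coloneqq e^{-r\|g\|_\infty}$, so that $p_a\ge p$ when $|a|=r$. All sums and maxima over $a$ below refer to words of length $r$. None of these choices depends on $t$.

Given $|t|\ge t_0$, let $A\coloneqq8B(1+|t|)$, and let $m\ge1$ be the integer with $\theta<A\theta^m\le1$. We measure the local size of $u\in\FF$ by
\[
Du(x)\coloneqq A^{-1}\Lip\bigl(u|_{[x]_{m+r}}\bigr),\qquad Hu\coloneqq\max\{|u|,Du\}.
\]
The function $Du$ is constant on $(m+r)$-cylinders, and
\begin{equation}\label{eq:osc}
|u(x)-u(y)|\le\varepsilon\,Hu(x)\qquad\text{for }y\in[x]_{m+r}.
\end{equation}
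Write $U\coloneqq\LL_t^ru$. We shall find $\eta\in(0,1)$, independent of $t$ and $u$, such that
\begin{equation}\label{eq:contraction}
\int(HU)^2\dd\mu\le(1-\eta)\int(Hu)^2\dd\mu.
\end{equation}
The proposition follows by iterating \eqref{eq:contraction}, because $|u|\le Hu\le\|u\|$ and $\LL_t$ does not increase the $L^1(\mu)$ norm. Put $R\coloneqq\LL_0^r\bigl((Hu)^2\bigr)$, and note that $\int R\dd\mu=\int(Hu)^2\dd\mu$.

\smallskip
\emph{Claim 1.} We have $|U|^2\le R$ and $(DU)^2\le R/4$ everywhere.
\smallskip

Let $x,y\in[z]_{m+r}$. Then $ax,ay\in[az]_{m+r}$, so
\[
|u(ax)|\le2Hu(az),\qquad|u(ax)-u(ay)|\le A\varepsilon\,Hu(az)\,d_\theta(x,y).
\]
By \eqref{eq:LY}, $DU\le(\frac14+B\varepsilon)\LL_0^r(Hu)\le\frac12\LL_0^r(Hu)$. Also $|U|\le\LL_0^r(Hu)$. Since $(\LL_0^r(Hu))^2\le R$ by the Cauchy--Schwarz inequality, Claim~1 follows.

\smallskip

Now fix an $m$-cylinder $W$, and let $M$ be the maximum of $Hu$ on $T^{-r}(W)$. Then $R\le M^2$ on $W$. Assume for the moment that $M>0$. For $x,y\in W$, the points $ax$ and $ay$ lie in the same $(m+r)$-cylinder. By \eqref{eq:osc}, both $u$ and $Hu$ vary by at most $\varepsilon M$ on that cylinder. Thus
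\begin{equation}\label{eq:flat}
|u(ax)-u(ay)|\le\varepsilon M,\qquad\max_aHu(ax)\ge(1-\varepsilon)M\qquad\text{for }x,y\in W.
\end{equation}
Call a point $x\in W$ \emph{tight} if $R(x)-|U(x)|^2\le p\varepsilon^2M^2$.

\smallskip
\emph{Claim 2.} Some $(m+r)$-cylinder $W'\subseteq W$ contains no tight point.
\smallskip

Put $\zeta_a(x)\coloneqq e^{\ii tS_r\varphi(ax)}u(ax)$, so that $U=\sum_ap_a\zeta_a$. The variance identity gives
\[
R(x)-|U(x)|^2=\sum_ap_a(x)\Bigl(\bigl(Hu(ax)^2-|\zeta_a(x)|^2\bigr)+|\zeta_a(x)-U(x)|^2\Bigr),
\]
and all terms on the right are non-negative. At a tight point $x$ we therefore have, for every $a$,
\begin{equation}\label{eq:tight}
|\zeta_a(x)-U(x)|\le\varepsilon M,\qquad Hu(ax)\le|\zeta_a(x)|+\varepsilon M.
\end{equation}
With \eqref{eq:flat}, this shows that $|U(x)|\ge(1-3\varepsilon)M\ge M/2$.

Suppose that $x$ and $y$ are both tight, and let $\omega_a\coloneqq e^{\ii t(S_r\varphi(ay)-S_r\varphi(ax))}$. Then $|\zeta_a(y)-\omega_a\zeta_a(x)|=|u(ay)-u(ax)|\le\varepsilon M$. By \eqref{eq:tight}, $|U(y)-\omega_aU(x)|\le3\varepsilon M$ for every $a$. Hence
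\begin{equation}\label{eq:aligned}
|\omega_a-\omega_b|\le\frac{6\varepsilon M}{|U(x)|}\le12\varepsilon<\gamma\qquad\text{for all }a,b.
\end{equation}

On the other hand, take $x^*,y^*,a,b$ from Lemma~\ref{lem:SNI} for the cylinder $W$, and let $x\in[x^*]_{m+r}$ and $y\in[y^*]_{m+r}$ be arbitrary. By \eqref{eq:distortion}, $\Delta$ is $2B$-Lipschitz on $W$. So
\[
\tfrac12c_0\theta^m\le(c_0-4B\varepsilon)\theta^m\le|\Delta(x)-\Delta(y)|\le2B\theta^m.
\]
The choice of $m$ gives $2\gamma\le|t|\,|\Delta(x)-\Delta(y)|\le\frac14$, whence
\[
|\omega_a-\omega_b|=\bigl|e^{\ii t(\Delta(y)-\Delta(x))}-1\bigr|\ge\gamma.
\]
By \eqref{eq:aligned}, the cylinders $[x^*]_{m+r}$ and $[y^*]_{m+r}$ cannot both contain a tight point. This proves Claim~2.

\smallskip

By Claim~1 and \eqref{eq:flat}, on all of $W$ we have
\[
R-(DU)^2\ge\tfrac34R\ge\tfrac34p(1-\varepsilon)^2M^2\ge p\varepsilon^2M^2.
\]
Thus $R-(HU)^2$ is non-negative on $W$ and is at least $p\varepsilon^2M^2$ on $W'$. By \eqref{eq:gibbs}, $\mu(W')\ge c\,\mu(W)$ for a constant $c\in(0,1)$ that depends on $r$ but not on $m$ or $W$. With $\eta\coloneqq cp\varepsilon^2$ we obtain
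\[
\int_W\bigl(R-(HU)^2\bigr)\dd\mu\ge\eta M^2\mu(W)\ge\eta\int_WR\dd\mu.
\]
This also holds when $M=0$. Summing over $W$ gives \eqref{eq:contraction}.
\end{proof}

Proposition~\ref{prop:decay} implies that $\sigma>0$. Indeed, $\FF$ is dense in the continuous functions, so $\int|\LL_1^nu|\dd\mu\to0$ for every continuous $u$. If $\sigma=0$, then $\varphi=c+h\circ T-h$ by Theorem~\ref{thm:RPF}~(ii). In that case $\LL_1^ne^{\ii h}=e^{\ii nc}e^{\ii h}$ has modulus $1$, which is a contradiction.

We can therefore fix $t_0>0$ so small that, for $|t|\le t_0$, the expansion in Theorem~\ref{thm:RPF}~(iii) is valid and
\begin{equation}\label{eq:lambda}
\lambda(t)=\exp\bigl(\ii\alpha t-\tfrac12\sigma^2t^2+O(|t|^3)\bigr),\qquad|\lambda(t)|\le e^{-\sigma^2t^2/4}.
\end{equation}

\subsection{Estimates of the partition function}\label{sub:partition}

For $t\in\R$, define
\[
Z_n(t)\coloneqq\sum_{T^nx=x}e^{(-s_0+\ii t)S_n\varphi(x)},\qquad
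Z_n^*(t)\coloneqq n\sum_{\tau\in\Orb_n(F)}e^{(-s_0+\ii t)\Phi(\tau)}.
\]
An $n$-cylinder contains at most one fixed point of $T^n$, so $Z_n(0)=O(1)$ by \eqref{eq:gibbs}.

\begin{lemma}\label{lem:Z}
There is $\rho\in(0,1)$ such that, for all $n\ge1$ and $t\in\R$,
\[
Z_n(t)=\lambda(t)^n\one_{[-t_0,t_0]}(t)+O\bigl((1+|t|)\rho^n\bigr).
\]
\end{lemma}

\begin{proof}
Let $1\le k\le n$, let $|w|=k$, and let $x\in[w]$. Then $\LL_t^n\one_{[w]}(x)=\sum_aq_a(x)$, where $a$ runs over the words of length $n$ that begin with $w$ and can precede $w$. The map $a\mapsto\bar a\coloneqq aaa\cdots$ is a bijection from these words onto the fixed points of $T^n$ in $[w]$. Since $g$ is cohomologous to $-s_0\varphi$, the term of $Z_n(t)$ at $\bar a$ is $q_a(\bar a)$. By \eqref{eq:distortion},
\[
|q_a(x)-q_a(\bar a)|\le B(1+|t|)\theta^kp_a(\bar a).
\]
Write $\langle u\rangle_w$ for the $\mu$-average of $u$ over $[w]$. Averaging over $x$, summing over $a$ and $w$, and using $Z_n(0)=O(1)$, we get
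\begin{equation}\label{eq:trace}
Z_n(t)=\sum_{|w|=k}\bigl\langle\LL_t^n\one_{[w]}\bigr\rangle_w+O\bigl((1+|t|)\theta^k\bigr).
\end{equation}

The number of words of length $k$, the norms $\|\one_{[w]}\|\le1+\theta^{-k}$, and the numbers $\mu([w])^{-1}$ all grow at most exponentially in $k$. So $\sum_{|w|=k}\|\one_{[w]}\|/\mu([w])\le E^k$ for a constant $E>1$. Let $\rho_1<1$ be a rate valid in both Proposition~\ref{prop:decay} and Theorem~\ref{thm:RPF}~(iii). If $|t|>t_0$, the sum in \eqref{eq:trace} is $O(E^k\rho_1^n)$. If $|t|\le t_0$, it equals
\[
\lambda(t)^n\bigl(1-\nu_t(u)\bigr)+O(E^k\rho_1^n),\qquad\text{where }u\coloneqq h_t-\sum_{|w|=k}\langle h_t\rangle_w\one_{[w]}.
\]
Here $\|u\|_\infty=O(\theta^k)$, and on each $k$-cylinder $u$ differs from $h_t$ by a constant. Thus \eqref{eq:LY} gives $\|\LL_t^ku\|=O(\theta^k)$; pairs of points with different first symbols are covered by the bound $\|\LL_t^ku\|_\infty\le\|u\|_\infty$. Consequently,
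\[
\lambda(t)^n\nu_t(u)=\lambda(t)^{n-k}\nu_t(\LL_t^ku)=O(\theta^k).
\]
It remains to take $k=\lceil\kappa n\rceil$, with $\kappa\in(0,1)$ so small that $E^\kappa\rho_1<1$.
\end{proof}

\begin{lemma}\label{lem:compare}
There is $\rho\in(0,1)$ such that, for all large $n$, the set $\Orb_n(F)$ is finite and $Z_n^*(t)=Z_n(t)+O(\rho^n)$ uniformly in $t\in\R$.
\end{lemma}

\begin{proof}
View $Z_n^*(t)$ as a sum over the points of least period $n$. A periodic orbit of $F$ either lies in $\CC$ or avoids it. Hence $\Pi$ is a bijection from the periodic points of $T$ outside $\Pi^{-1}(\CC)$ onto the periodic points of $F$ outside $\CC$, and it preserves least periods and Birkhoff sums. It therefore suffices to bound the total modulus of two kinds of terms.

\emph{Fixed points of $F^n$ in $\CC$ and of $T^n$ in $\Pi^{-1}(\CC)$.} These lie in $X_w$ and in $[w]$, respectively, for words $w$ in the set
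\[
\mathcal W_n\coloneqq\{w:|w|=n,\ X_w\cap\CC\ne\emptyset\}.
\]
For large $n$, Lemma~\ref{lem:tiles}~(iii) shows that $X_w$ contains at most one fixed point of $F^n$. By \eqref{eq:gibbs} and the identity $X_w=\Pi([w])$, the terms in question total $O\bigl(\sum_{w\in\mathcal W_n}\mu([w])\bigr)$. Since $F(\CC)\subseteq\CC$ and $X_v\cap\CC=\emptyset$, no word of $\mathcal W_n$ contains $v$. By mixing, there are $l\ge|v|$ and $c\in(0,1)$ with $\LL_0^l\one_{[v]}\ge c$. Put $G\coloneqq1-\one_{[v]}$. For continuous $u\ge0$,
\[
\int G\cdot(u\circ T^l)\dd\mu=\int(\LL_0^lG)\,u\dd\mu\le(1-c)\int u\dd\mu.
\]
Applying this repeatedly gives
\[
\sum_{w\in\mathcal W_n}\mu([w])\le\int\prod_{0\le j<\lfloor n/l\rfloor}G\circ T^{jl}\dd\mu\le(1-c)^{\lfloor n/l\rfloor}.
\]

\emph{Fixed points of $T^n$ of least period $j\le n/2$.} At such a point $S_n\varphi=S_j\varphi+S_{n-j}\varphi$. By \eqref{eq:positive}, these terms total
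\[
O\Bigl(e^{-s_0c_1n/2}\sum_{j\le n/2}Z_j(0)\Bigr)=O\bigl(ne^{-s_0c_1n/2}\bigr).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We have already shown that $s_0$ exists and that $\sigma>0$, so only \eqref{eq:main} remains. We rescale $I_n$ to unit length and show that the weighted orbits become equidistributed on that scale.

\subsection{Notation and assumptions}

Take $\rho$ valid in both Lemmas~\ref{lem:Z} and~\ref{lem:compare}, and set $\delta\coloneqq\frac13\log(1/\rho)$. Let the intervals $I_n$ be as in Theorem~\ref{thm:main}, with lengths $\ell_n$ and midpoints $z_n$. Both sequences are bounded, and $\ell_n\ge e^{-\delta n}$ for large $n$. For such $n$, define a finite measure on $\R$ by
\[
\mm_n\coloneqq\frac{\sqrt{2\pi}\,\sigma n^{3/2}}{\ell_n}\sum_{\tau\in\Orb_n(F)}e^{-s_0\Phi(\tau)}\,\boldsymbol\delta_{(\Phi(\tau)-n\alpha-z_n)/\ell_n},
\]
where $\boldsymbol\delta_y$ is the unit mass at $y$. The interval $J_n\coloneqq(I_n-z_n)/\ell_n$ has endpoints $\pm\frac12$, and
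\begin{equation}\label{eq:count}
\pi_{F,\Phi}(n;\alpha,I_n)=\frac{\ell_ne^{s_0(n\alpha+z_n)}}{\sqrt{2\pi}\,\sigma n^{3/2}}\int_{J_n}e^{s_0\ell_ny}\dd\mm_n(y).
\end{equation}

\subsection{An auxiliary estimate}

Let $\chi(\xi)\coloneqq\max\{1-|\xi|,0\}$, and consider the Fej\'er kernel
\[
K(y)\coloneqq\int_\R\chi(\xi)e^{\ii\xi y}\dd\xi=\Bigl(\frac{\sin(y/2)}{y/2}\Bigr)^2.
\]
By Fourier inversion, $\int_\R e^{\ii by}K(y)\dd y=2\pi\chi(b)$ for every $b\in\R$.

\begin{proposition}\label{prop:weak}
The finite measures $K\dd\mm_n$ converge weakly to $K\dd y$.
\end{proposition}

\begin{proof}
Fix $b\in\R$. We have $e^{\ii by}K(y)=\int\chi(\xi-b)e^{\ii\xi y}\dd\xi$. The substitution $\xi=\ell_nt$ gives
\[
\int e^{\ii by}K(y)\dd\mm_n(y)=\sigma\sqrt{2\pi n}\int_\R\chi(\ell_nt-b)\,e^{-\ii t(n\alpha+z_n)}Z_n^*(t)\dd t.
\]
The integrand vanishes unless $|t|\le(1+|b|)e^{\delta n}$. The error terms in Lemmas~\ref{lem:Z} and~\ref{lem:compare} therefore contribute $O\bigl((1+|b|)^2\sqrt n\,e^{2\delta n}\rho^n\bigr)$, which tends to $0$. With $t=s/(\sigma\sqrt n)$, the main term is
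\[
\sqrt{2\pi}\int_{|s|\le t_0\sigma\sqrt n}\chi(\ell_nt-b)\,e^{-\ii tz_n}\bigl(e^{-\ii\alpha t}\lambda(t)\bigr)^n\dd s.
\]
By \eqref{eq:lambda}, this integrand has modulus at most $e^{-s^2/4}$ and tends pointwise to $\chi(b)e^{-s^2/2}$. So the main term tends to $2\pi\chi(b)$. Thus the Fourier transforms of the positive measures $K\dd\mm_n$ converge pointwise to that of $K\dd y$, and L\'evy's continuity theorem applies.
\end{proof}

\subsection{Passage to intervals}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $(\ell_n)$ is bounded, it suffices to prove \eqref{eq:main} along each subsequence on which $\ell_n$ converges, say to $\ell\ge0$. The kernel $K$ is positive on $[-\frac12,\frac12]$. Hence the function that equals $e^{s_0\ell y}/K(y)$ on this interval and $0$ elsewhere is bounded, and it is continuous except at $\pm\frac12$. The same is true if the endpoints are removed from the interval. Proposition~\ref{prop:weak} therefore gives
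\[
\int_{J_n}e^{s_0\ell y}\dd\mm_n(y)\longrightarrow\int_{-1/2}^{1/2}e^{s_0\ell y}\dd y>0.
\]
As $e^{s_0(\ell_n-\ell)y}\to1$ uniformly for $|y|\le\frac12$, we conclude that
\[
\int_{J_n}e^{s_0\ell_ny}\dd\mm_n(y)\sim\int_{-1/2}^{1/2}e^{s_0\ell_ny}\dd y=\frac{e^{-s_0z_n}}{\ell_n}\int_{I_n}e^{s_0t}\dd t.
\]
Substituting this into \eqref{eq:count} gives \eqref{eq:main}.
\end{proof}

\end{document}
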